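\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\ass}{\mathcal{A}ss}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fin}{\mathrm{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{summary*}{Summary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Minimal models for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The homotopy theory of conilpotent coalgebras up to quasi-isomorphism is a Bousfield localization of the homotopy theory of algebras over the Koszul dual operad. We compute this localization in characteristic zero, using a cobar construction which lies between the ordinary one and its completion. It follows that conilpotent coalgebras are classified up to quasi-isomorphism by minimal models, with no hypothesis of connectivity or finite type. As an application, we find infinitely many finite dimensional cocommutative coalgebras which are quasi-isomorphic as coassociative coalgebras, although no two are quasi-isomorphic as cocommutative coalgebras. Thus the theorem of Campos, Petersen, Robert-Nicoud, and Wierstra on commutative algebras fails for coalgebras.
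\end{abstract}
\maketitle

\section{Introduction}
The first thing to ask about a homotopy theory of differential graded objects is when two of them are quasi-isomorphic. For algebras over a field the answer goes back to Kadeishvili~\cite{Ka}. The homology of an algebra carries a minimal homotopy algebra structure, every such structure occurs, and two algebras are quasi-isomorphic exactly when their minimal structures are isomorphic. The proof passes through the bar construction, which preserves quasi-isomorphisms.

The cobar construction does not preserve quasi-isomorphisms. Quillen~\cite{Qu} dealt with this by restricting to simply connected coalgebras. Hinich~\cite{Hi}, Lef\`evre-Hasegawa~\cite{LH}, and Vallette~\cite{Va} allowed all conilpotent coalgebras and instead shrank the class of weak equivalences. Model structures with the quasi-isomorphisms as weak equivalences were constructed by Getzler and Goerss~\cite{GG} and by Aubry and Chataur~\cite{AC}. Drummond-Cole and Hirsh~\cite{DH} placed both kinds of structure in one family, and so exhibited coalgebras up to quasi-isomorphism as a Bousfield localization of algebras. On the side of algebras this is localization with respect to Quillen homology, constructed for structured ring spectra by Harper and Zhang~\cite{HZ}. These existence theorems rest on the small object argument. They give neither a formula for the localization nor a way to decide whether two coalgebras are quasi-isomorphic.

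The usual remedy is to complete the cobar construction. The completed functor does preserve quasi-isomorphisms~\cite{CPRW}, and it is well adapted to homotopy coherent coalgebras, as in the work of Le Grignou and Lejay~\cite{LL} and of Petersen, Roca i Lucio, and Yalin~\cite{PRY1,PRY2}. However, completion can change Quillen homology, a phenomenon central to Heuts' analysis of Koszul duality~\cite{He}. An equivalence of completed cobar constructions therefore has no reason to come from a zigzag of coalgebras.

We show that a partial completion does exactly what is needed. Call a series of trees \emph{finitary} if cutting off the root leaves a tensor of finite rank whose factors are again finitary. The cobar construction made of finitary series is the Bousfield localization. It gives a Koszul duality in which the weak equivalences on both sides are the quasi-isomorphisms, and it gives a full analogue of Kadeishvili's theorem for conilpotent coalgebras over any weight graded cooperad.

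The answer has an unexpected consequence. Campos, Petersen, Robert-Nicoud, and Wierstra~\cite[Theorem A]{CPRW} proved that in characteristic zero, commutative algebras which are quasi-isomorphic as associative algebras are quasi-isomorphic as commutative algebras. We show that the corresponding statement for conilpotent coalgebras is false, even in finite dimension. Where the coassociative type of a coalgebra sees a formal power series, its cocommutative type can remember a rational function. For the same reason, formality of cocommutative coalgebras does not descend along field extensions.

Several ideas come from elsewhere. Dror Farjoun, Orr, and Shelah~\cite{FOS} described homology local groups by the unique solvability of infinite systems of equations. In computer science, algebras with this property are called completely iterative, and Milius~\cite{Mi} identified the free ones with final coalgebras, that is, with algebras of infinite trees. Lemma~\ref{lem:basic}(e) is the linear case of his result. The coassociative case uses Cohn's technique of transductions~\cite{Co}. The cocommutative example uses the uncompleted tensor square of a power series ring, in the manner of Bousfield~\cite{Bo} and Ivanov and Mikhailov~\cite{IM}.

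We work in characteristic zero, and we treat only the last member of the family of~\cite{DH}. We do not compute the intermediate localizations.

\section{Summary of results}
\begin{summary*}
Let $\Cc$ be a conilpotent cooperad with a connected weight grading and no arity zero part, over a field of characteristic zero.

The finitary cobar functor and the bar functor form an adjunction between conilpotent $\Cc$-coalgebras and iterative $\Omega\Cc$-algebras. Both functors preserve and reflect quasi-isomorphisms, and the unit and counit are quasi-isomorphisms. The unit is a fibrant replacement in the model structure whose weak equivalences are the quasi-isomorphisms.

Quasi-isomorphism classes of conilpotent $\Cc$-coalgebras correspond bijectively to isomorphism classes of minimal models, which are algebras of finitary series with decomposable differential. Morphisms in the homotopy category are homotopy classes of maps of minimal models.

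There are infinitely many quasi-isomorphism classes of finite dimensional conilpotent cocommutative coalgebras whose underlying coassociative coalgebra is quasi-isomorphic to the reduced homology of $\mathbb{CP}^2\#(S^1\times S^3)\#(S^1\times S^3)$.
\end{summary*}

\section{Minimal models}\label{sec:models}
Let $\kk$ be a field of characteristic zero. Complexes are homologically graded and may be unbounded. Our operadic conventions are those of~\cite{LV}.

Let $\Cc$ be a conilpotent coaugmented differential graded cooperad with $\Cc(0)=0$, equipped with a connected weight grading which the differential preserves. Put $\Oo=\Omega\Cc$. All coalgebras are differential graded and conilpotent, and two of them are \emph{quasi-isomorphic} if a zigzag of quasi-isomorphisms of such coalgebras joins them. We write $\Omega$ and $B$ for the cobar and bar functors between $\Cc$-coalgebras and $\Oo$-algebras.

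\begin{thm}[{\cite{Va} and \cite[Section 3]{DH}}]\label{thm:DH}
There are two model structures on $\Cc$-coalgebras whose cofibrations are the injections. In the \emph{$\id$-structure} the weak equivalences are created by $\Omega$. In the \emph{$\epsilon$-structure} they are the quasi-isomorphisms. The second is a left Bousfield localization of the first.

For the $\id$-structure, $(\Omega,B)$ is a Quillen equivalence. So is the cobar--bar adjunction with $\Pp$-algebras, for any quasi-isomorphism of operads $\Oo\to\Pp$.
\end{thm}

In particular $B$ preserves quasi-isomorphisms, and $\Omega BA\to A$ is always a quasi-isomorphism.

In order to treat two cases at once, we let $\Qq$ denote either $\Oo$ or the nonunital associative operad $\ass$. As a graded operad, $\Qq=\bigoplus_{n\ge0}\Qq_n$, where $\Qq_n$ is spanned by composites of $n$ generators. Write $E=\Qq_1$ and $\overline{\Qq}=\bigoplus_{n\geq1}\Qq_n$. For $\Qq=\Oo$, the graded operad is free on $E=s^{-1}\overline{\Cc}$. The differential of $\Qq$ does not decrease $n$.

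A \emph{graded algebra} is an algebra over the underlying graded operad of $\Qq$. If $L$ is a graded subspace of one, $E\cdot L$ and $\overline{\Qq}\cdot L$ denote the images of $E(L)$ and $\overline{\Qq}(L)$. For a graded vector space $V$, let
\[
\widehat{\Qq}(V)=\prod_{n\ge0}\Qq_n(V),\qquad F^n=\prod_{m\ge n}\Qq_m(V),
\]
with the products taken in graded vector spaces.

\begin{defi}
The space $\Qq^\fin(V)$ of \emph{finitary series} is the largest graded subspace $L\subset\widehat{\Qq}(V)$ such that $L\subset V+E\cdot L$.
\end{defi}

It exists because a sum of such subspaces is again one. For instance, let $\Oo$ be the $A_\infty$ operad and let $v$ have degree zero. The sum $t$ of all planar binary trees with leaves $v$ is finitary, because $t=v+m_2(t,t)$. If $c_n$ is the left comb with $n$ leaves, then $\sum_n m_2(c_n,c_n)$ is not finitary.

\begin{defi}
A \emph{guarded system} in a graded algebra $A$ consists of a graded vector space $Z$ and linear maps $a\colon Z\to A$ and $e\colon Z\to\overline{\Qq}(Z)$ of degree zero. A \emph{solution} is a linear map $f\colon Z\to A$ of degree zero with
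\[
f=a+\gamma\circ\overline{\Qq}(f)\circ e,
\]
where $\gamma$ is the structure map of $A$. We call $A$ \emph{iterative} if every guarded system has exactly one solution. A differential graded algebra is iterative if its underlying graded algebra is.
\end{defi}

A differential on a $\Qq$-algebra must satisfy the rule
\begin{equation}\label{eq:leibniz}
d\,\theta(m_1,\dots,m_r)=(d\theta)(m_1,\dots,m_r)+\sum_i\pm\theta(m_1,\dots,dm_i,\dots,m_r).
\end{equation}
We reserve the word \emph{derivation} for the same rule without the first term on the right. If $d$ satisfies~\eqref{eq:leibniz}, then $d^2$ is a derivation. If $\phi$ is a homomorphism between graded algebras carrying such maps, then $d\phi-\phi d$ is a derivation along $\phi$.

\begin{lemma}\label{lem:basic}
Let $M=\Qq^\fin(V)$.
\begin{enumerate}
\item[(a)] $M$ is a subalgebra and $M=V\oplus E\cdot M$. If a graded subspace $L\subset\widehat{\Qq}(V)$ satisfies $L\subset M+\overline{\Qq}\cdot(M+L)$, then $L\subset M$.
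\item[(b)] $M$ is iterative.
\item[(c)] Let $M\to A$ be a homomorphism with $A$ iterative. A derivation along it which vanishes on $V$ is zero.
\item[(d)] A degree zero map $V\to\Qq^\fin(W)$ extends uniquely to a homomorphism $M\to\Qq^\fin(W)$. A degree $-1$ map $V\to M$ extends uniquely to a map $M\to M$ satisfying~\eqref{eq:leibniz}. Both are restrictions of filtered maps of the completions.
\item[(e)] If $\Qq=\Oo$, then $V\oplus E(M)\to M$ is bijective, and $M$ is the free iterative graded algebra on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $M'=V+E\cdot M$. Then $M\subset M'$, hence $M'\subset V+E\cdot M'$, hence $M'=M$. The sum is direct because $E\cdot M\subset F^1$. Given $L$, let $S$ be the subalgebra generated by $M+L$. Then $S=M+L+E\cdot S\subset V+E\cdot S$, so $S\subset M$.

(b) Operations in $\overline{\Qq}$ raise filtration, so successive approximation gives a unique solution $f$ in $\widehat{\Qq}(V)$. Apply (a) to $L=f(Z)$.

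(c) Let $N$ be the image of the derivation. Since $M=V+E\cdot M$, each element of $N$ is a sum of operations from $E$, each with one input in $N$ and the other inputs in $A$. Choosing such expressions on a homogeneous basis defines a map $e\colon N\to E(A\oplus N)$. Extend it by zero on $A$. With $Z=A\oplus N$ and $a=(\id,0)$ we obtain a guarded system. Both $(\id,0)$ and $(\id,\mathrm{inclusion})$ are solutions, so $N=0$.

(d) Extend to the free algebra and then to the completion. The image of $M$ is finitary by (a). If two homomorphisms agree on $V$ and are congruent modulo $F^n$, then they are congruent modulo $F^{n+1}$, since $M=V+E\cdot M$. So they are equal. The other uniqueness statement follows from (b) and (c).

(e) A finite tensor product of products of vector spaces injects into the product of the tensor products. Coinvariants for a finite group are exact and commute with products in characteristic zero. Since $\Oo$ is free on $E$, it follows that both maps $E(M)\to E(\widehat{\Oo}(V))\to\widehat{\Oo}(V)$ are injective. This proves the first claim. Now a homomorphism $M\to A$ extending $g\colon V\to A$ is the same as a solution of the guarded system with $Z=M=V\oplus E(M)$, $a=(g,0)$, and $e=(0,\id)$.
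\end{proof}

\begin{defi}
A \emph{model} over $\Qq$ is a differential graded algebra of the form $M=(\Qq^\fin(V),d)$. Its \emph{linear part} is the complex $(V,d_1)=M/E\cdot M$. The model is \emph{minimal} if $d_1=0$.

The \emph{finitary cobar construction} $\Omega^\fin C$ of a $\Cc$-coalgebra $C$ is the model $\Oo^\fin(C)$, with the differential extending that of $\Omega C$. A \emph{minimal model of $C$} is a minimal model $M$ over $\Oo$ together with a quasi-isomorphism $C\to BM$.
\end{defi}

The differential of $\Omega^\fin C$ exists and squares to zero by Lemma~\ref{lem:basic}(c,d). Its linear part is the underlying complex of $C$.

To speak of homotopies we need a path object which preserves iterativity. Let $N$ be the complex of normalized cochains on the interval, placed in degrees $0$ and $-1$, and put $A^I=N\otimes A$. Its elements are triples, with
\[
d(a_0,a_1,b)=(da_0,\;da_1,\;a_1-a_0-db).
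\]

\begin{lemma}\label{lem:path}
For a $\Qq$-algebra $A$ there is a natural $\Qq$-algebra structure on $A^I$ such that the two evaluations $A^I\to A$ and the diagonal $A\to A^I$ are homomorphisms. Each component of an operation from $\overline{\Qq}$ on $A^I$ is a finite sum of operations from $\overline{\Qq}$ on the components of its inputs. In particular, $A^I$ is iterative if $A$ is.
\end{lemma}
\begin{proof}
For $\ass$, use the cup product on $N$. For $\Oo$, let $\Ee(n)$ consist of the maps $\phi\colon N^{\otimes n}\to N$ for which there is a scalar $c$ with
\[
\ev_0\circ\phi=c\,\ev_0^{\otimes n},\qquad \ev_1\circ\phi=c\,\ev_1^{\otimes n},\qquad\phi(1,\dots,1)=c\cdot1.
\]
These form a differential graded suboperad of the endomorphism operad of $N$, and $\phi\mapsto c$ is a map to the commutative operad. The cup product shows that this map is surjective. Its kernel in arity $n$ is $\operatorname{Hom}(N^{\otimes n}/\kk,N_{-1})$, which is acyclic.

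Thus the aritywise tensor product $\Ee\otimes\overline{\Oo}$, with a unit adjoined, maps to $\Oo$ by a surjective quasi-isomorphism. The operad $\Oo$ is cofibrant, because its generators can be attached in order of weight. So this map has a section, which defines the structure. Finally, a guarded system in $A^I$ is a guarded system in $A$ with three times as many unknowns.
\end{proof}

A \emph{homotopy} between two maps to $A$ is a map to $A^I$ with those evaluations. \emph{Homotopy classes} are taken for the equivalence relation that homotopies generate.

\begin{thm}\label{thm:main}
Let $\Cc$ be as above.
\begin{enumerate}
\item The functor $\Omega^\fin$ is left adjoint to the restriction of $B$ to iterative $\Oo$-algebras. Both functors preserve and reflect quasi-isomorphisms, and the unit and counit are quasi-isomorphisms. For every iterative $A$, the coalgebra $BA$ is fibrant in the $\epsilon$-structure.
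\item Every coalgebra $C$ has a minimal model $M_C$, unique up to isomorphism, and its linear part is $H(C)$. The assignment $M\mapsto BM$ is a bijection from isomorphism classes of minimal models over $\Oo$ to quasi-isomorphism classes of $\Cc$-coalgebras.
\item The morphisms from $C$ to $D$ in the homotopy category of the $\epsilon$-structure are in bijection with the homotopy classes of maps $M_C\to M_D$.
\end{enumerate}
\end{thm}

For coassociative coalgebras with homology in positive degrees, trees can be replaced by words. Here coalgebras have no counit, and the bar and cobar constructions include the classical shifts.

\begin{thm}\label{thm:ass}
The bar construction gives a bijection from isomorphism classes of minimal models $(\ass^\fin(V),d)$, with $V$ in nonnegative degrees, to quasi-isomorphism classes of coassociative coalgebras with homology in positive degrees.
\end{thm}

Both theorems are proved in Section~\ref{sec:proof}.

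\begin{remark}\label{rem:finitetype}
Theorem~\ref{thm:ass} says that these coalgebras are classified by minimal $A_\infty$-coalgebras with finitary structure series, up to finitary $\infty$-isomorphism. Suppose that $V$ is also finite dimensional in each degree. Then a homogeneous series involves finitely many letters, and grouping words by their first letter shows that $\ass^\fin(V)=\widehat{\ass}(V)$. In this case the ordinary $A_\infty$ minimal model is a complete invariant.
\end{remark}

By Theorem~\ref{thm:DH}, the $\epsilon$-structure defines a localization of the homotopy theory of $\Oo$-algebras. It inverts the maps which induce isomorphisms on the Quillen homology $H(B-)$.

\begin{cor}
The localization of an $\Oo$-algebra $A$ with respect to Quillen homology is
\[
A\xleftarrow{\ \simeq\ }\Omega BA\longrightarrow\Omega^\fin BA.
\]
An algebra is local if and only if it is quasi-isomorphic to an iterative algebra. The $\infty$-categories obtained by inverting quasi-isomorphisms in $\Cc$-coalgebras and in iterative $\Oo$-algebras are equivalent.
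\end{cor}
\begin{proof}
The displayed map corresponds under the Quillen equivalence $(\Omega,B)$ to the unit $BA\to B\Omega^\fin BA$. By Theorem~\ref{thm:main}(1), this is an $\epsilon$-fibrant replacement and all iterative algebras are local. An adjunction whose functors preserve weak equivalences, and whose unit and counit are weak equivalences, induces an equivalence of $\infty$-categories.
\end{proof}

\section{Examples}
The first example shows that for cocommutative coalgebras the completed cobar construction loses information, even in finite dimension. The second shows the finitary condition in its simplest form.

\subsection{Cocommutative coalgebras}
Let $\Cc$ be the Koszul dual cooperad of the Lie operad. We identify $\Cc$-coalgebras with noncounital cocommutative coalgebras by the usual shift.

Fix $r\ge1$. Let $u\mapsto u^*$ be the anti-automorphism of $\kk\langle x_1,\dots,x_r\rangle$ with $x_i^*=-x_i$. Let $q=q^*$ be an element with constant term $1$. Define $X_q$ to be the free graded Lie algebra on the space $V$ with basis
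\[
x_1,\dots,x_r\ \text{(degree $0$)},\quad a\ \text{(degree $1$)},\quad b_1,\dots,b_r\ \text{(degree $2$)},\quad e\ \text{(degree $3$)}.
\]
Its differential vanishes on all generators except $e$, and
\[
de=\sum_i[x_i,b_i]+[a,q\cdot a].
\]
Here $q$ acts through the adjoint representation.

We turn $X_q$ into a cobar construction. For each nonempty word $w$ in the $x_i$ of length at most $\deg q$, adjoin generators $a_w$ and $a'_w$ of degrees $1$ and $2$. Put $a_\varnothing=a$, write $q=\sum q_ww$, and set
\[
da_w=0,\qquad da'_{x_iw}=a_{x_iw}-[x_i,a_w],\qquad de=\sum_i[x_i,b_i]+\sum_wq_w[a,a_w].
\]
The resulting Lie algebra $Y_q$ has a differential with only linear and quadratic terms. So it is the cobar construction of a finite dimensional cocommutative coalgebra $C_q$. This coalgebra lies in degrees $1$ through $4$ and is therefore conilpotent.

Define $Y_q\to X_q$ by $a_w\mapsto w\cdot a$ and $a'_w\mapsto0$. Before $e$ is attached, this map just collapses an acyclic free factor generated by the $a'_w$ and $da'_w$. The generator $e$ is attached along corresponding cycles. So the map is a quasi-isomorphism, as is the map it induces on indecomposables.

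The coalgebra $C_1$ has zero differential. It is the reduced homology of the connected sum of $\mathbb{CP}^2$ with $r$ copies of $S^1\times S^3$.

Write $q(s)$ for the image of $q$ in $\kk[s]=\kk[s_1,\dots,s_r]$. It satisfies $q(-s)=q(s)$.

\begin{thm}\label{thm:example}
Let $q$ and $q'$ be as above.
\begin{enumerate}
\item $C_q$ and $C_1$ are quasi-isomorphic as coassociative coalgebras.
\item If $C_q$ and $C_{q'}$ are quasi-isomorphic as cocommutative coalgebras, then
\[
q(s)=u(s)\,u(-s)\,q'(\sigma s)
\]
for some $\sigma\in GL_r(\kk)$ and some \emph{rational} power series $u\in\kk(s)\cap\kk[[s]]$ with $u(0)=1$.
\item For $r=1$, the converse of (2) holds.
\end{enumerate}
\end{thm}
\begin{proof}
By the Jacobi identity, $[u\cdot y,z]-[y,u^*\cdot z]$ is a sum of brackets with the $x_i$. So for $u$ with constant term $1$ we can write
\[
[u\cdot a,\,qu\cdot a]=[a,\,u^*qu\cdot a]+\sum_i[x_i,w_i],
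\]
where the $w_i$ are decomposable Lie polynomials in $a$ and the $x_j$. The substitution
\begin{equation}\label{eq:subst}
x_i\mapsto x_i,\qquad a\mapsto u\cdot a,\qquad b_i\mapsto b_i-w_i,\qquad e\mapsto e
\end{equation}
is then a map $X_q\to X_{u^*qu}$ which is the identity on indecomposables. The formulas respect word length, so they apply to a power series $u$ after completion.

(1) Let $A_q$ be $\widehat{\ass}(V)$ with the differential of $X_q$. It is a minimal model over $\ass$ by Remark~\ref{rem:finitetype}. The map $Y_q\to X_q$ gives a map of coassociative coalgebras $C_q\to BA_q$. Its composite with $BA_q\to sV$ is a quasi-isomorphism, so it is a quasi-isomorphism by Lemma~\ref{lem:bar}. The binomial series $u=\sqrt q$ satisfies $u^*u=q$, and~\eqref{eq:subst} gives an isomorphism $A_1\cong A_q$.

(2) Put $R=\kk[[s]]$, with maximal ideal $\mathfrak m$, and write $\bar u(s)=u(-s)$. Define a graded Lie algebra $Z$ with zero differential by
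\[
Z_0=\kk s_1\oplus\dots\oplus\kk s_r,\qquad Z_1=R,\qquad Z_2=(R\otimes_{\kk[s]}R)\big/\kk\cdot(q\otimes1).
\]
The tensor product is not completed. The subalgebra $Z_0$ is abelian and acts on $Z_1$ by multiplication, $Z_2$ is central, and
\[
[u,v]=\bar u\otimes v+\bar v\otimes u\qquad(u,v\in Z_1).
\]
The only instance of the Jacobi identity that needs checking is $[s_iu,v]+[u,s_iv]=0$, which holds because the tensor product is over $\kk[s]$.

We claim that $Z$ is iterative. In a guarded system, each unknown is equated to a constant plus a sum of Lie monomials of length at least two. Unknowns of degree other than $0,1,2$ must be zero. In degree $0$ the monomials vanish, which determines the unknowns of that degree. The equations of degree $1$ are then linear, with finitely many terms each and with coefficients in $\mathfrak m$. They have a unique solution because $R$ is complete. Finally, monomials containing an unknown of degree $2$ vanish, so the unknowns of degree $2$ are given explicitly. This proves the claim, and $BZ$ is $\epsilon$-fibrant by Theorem~\ref{thm:main}(1).

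Since $[1,q]=0$ in $Z$, there is a map $X_q\to Z$ with $x_i\mapsto s_i$, $a\mapsto1$, and $b_i,e\mapsto0$. It corresponds to a map $C_q\to BZ$. Compose this with the given isomorphism $C_{q'}\cong C_q$ in the homotopy category of the $\epsilon$-structure. As $BZ$ is $\epsilon$-fibrant and $X_{q'}$ is cofibrant, Theorem~\ref{thm:DH} shows that the composite is represented by a map of Lie algebras $\phi\colon X_{q'}\to Z$.

Consider the abelian quotient $Z'=Z_0\oplus R/\mathfrak m$. The chain map $BZ\to sZ'$ induces a surjection $H(C_q)\to sZ'$, and hence a surjection $H(C_{q'})\to sZ'$. Therefore the $\phi(x_i)$ form a basis $\sigma s$ of $Z_0$, and $u=\phi(a)$ is a unit of $R$.

The equation $\phi(de)=0$ says that $[u,q'(\sigma s)u]=0$ in $Z_2$. Equivalently, for some $c\in\kk$,
\[
q'(\sigma s)\,(\bar u\otimes u)=c\,q(s)\,(1\otimes1)\quad\text{in }R\otimes_{\kk[s]}R.
\]
Pass to $K\otimes_{\kk(s)}K$, where $K$ is the fraction field of $R$. This is a tensor product of vector spaces, in which the nonzero tensor $\bar u\otimes u$ is a multiple of $1\otimes1$. Hence $u\in\kk(s)$ and $u\bar u\,q'(\sigma s)=cq$. Setting $s=0$ gives $c=u(0)^2$, and we replace $u$ by $u/u(0)$.

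(3) Rescaling $x_1$ and $b_1$ reduces us to $\sigma=1$. Write $u=v/v'$ for polynomials $v,v'$ with constant term $1$, and put $q''=v'^*qv'=v^*q'v$. Then~\eqref{eq:subst} gives maps $X_q\to X_{q''}\leftarrow X_{q'}$. They are maps of cofibrant Lie algebras which are isomorphisms on indecomposables, so they induce quasi-isomorphisms of bar constructions.
\end{proof}

An irreducible even polynomial occurs in $u(s)u(-s)$ with even multiplicity. So if $q(s)$ is irreducible, the equation in (2) forces $q(s)$ to divide $q'(\sigma s)$.

\begin{example}
Take $r=2$ and $q_n=1+x_1^{2n}+x_2^{2n}$ for $n\ge1$. The Fermat polynomials $q_n(s)$ are irreducible and have different degrees. So no two of the cocommutative coalgebras $C_{q_n}$ are quasi-isomorphic, and none is quasi-isomorphic to its homology $C_1$. As coassociative coalgebras they are all quasi-isomorphic to $C_1$. By~\cite[Theorem A]{CPRW}, their linear duals are all formal as commutative algebras.
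\end{example}

\begin{example}
Take $r=1$ and $q=1+x_1^2$. The cocommutative coalgebra $C_q$ is not formal over $\mathbb{Q}$ or $\mathbb{R}$, where $1+s^2$ is irreducible. It is formal over $\mathbb{Q}(i)$, where $1+s^2=(1+is)(1-is)$.
\end{example}

\subsection{Comodules}
Let $U$ be a vector space in degree zero with basis $x_1,x_2,\dots$. Let $\Cc=\kk\oplus sU$, concentrated in arity one, with zero reduced coproduct. Then $\Oo$ is the tensor algebra on $U$, and $\Cc$-coalgebras are comodules.

For the trivial comodule $\kk$, the module $\Omega^\fin\kk$ consists of the noncommutative series whose words have only finitely many prefixes of each length. Thus $\sum_nx_1x_2\cdots x_n$ is finitary and $\sum_nx_n^n$ is not. For a module $M$ in degree zero we have $H_0(BM)=M/UM$. The second series gives an unwanted class in this homology group for the completed cobar construction. The first is forced on any iterative module containing $\Omega\kk$, by the system $z_n=x_n+x_nz_{n+1}$.

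\section{Proof of the main theorem}\label{sec:proof}
We first show that every model retracts onto a minimal one. In each step we solve an equation in the completion and then check that the solution is finitary. Until further notice, $\Qq$ is either $\Oo$ or $\ass$.

\begin{lemma}\label{lem:inverse}
A homomorphism $\phi\colon\Qq^\fin(V)\to\Qq^\fin(W)$ which induces an isomorphism $V\to W$ is an isomorphism.
\end{lemma}
\begin{proof}
The filtered extension $\widehat\phi$ to the completions is an isomorphism on associated graded spaces, and hence an isomorphism. Put $M'=\Qq^\fin(W)$ and $L=\widehat\phi^{-1}(M')$. By hypothesis $M'=\phi(V)+E\cdot M'$. So $L=V+E\cdot L$, and $L\subset\Qq^\fin(V)$.
\end{proof}

Consequently, any graded complement of $E\cdot M$ in a model $M$ can serve as its space of generators.

\begin{lemma}\label{lem:deform}
Let $M=(\Qq^\fin(V),d)$ be a model and let $h\colon V\to M$ have degree $1$. There is a map of differential graded algebras $\Phi=(\id,\pi,\eta)\colon M\to M^I$ with $\eta|_V=h$.
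\end{lemma}
\begin{proof}
Write $\widehat M=\widehat{\Qq}(V)$. By Lemma~\ref{lem:path}, operations in $\overline{\Qq}$ raise filtration on $\widehat M^I$. So any choice of $\pi|_V\colon V\to\widehat M$ determines a filtered homomorphism $\Phi=(\id,\pi,\eta)\colon\widehat M\to\widehat M^I$ with $\eta|_V=h$. Changing $\pi|_V$ by a map into $F^n$ changes $\eta$ by a map into $F^{n+1}$. Hence there is a unique choice for which
\begin{equation}\label{eq:homotopy}
\pi(v)=v+dh(v)+\eta(dv)\qquad(v\in V).
\end{equation}

Next we show that $\Phi(M)\subset M^I$. Put $L=\pi(M)+\eta(M)$ and $L'=M+\overline{\Qq}\cdot(M+L)$. By Lemma~\ref{lem:path}, both $\pi$ and $\eta$ take $E\cdot M$ into $L'$. Since $\eta(V)\subset M$, we get $\eta(M)\subset L'$. Then $\pi(V)\subset L'$ by~\eqref{eq:homotopy}. Thus $L\subset L'$, and $L\subset M$ by Lemma~\ref{lem:basic}(a).

It remains to see that the derivation $\delta=d\Phi-\Phi d$ is zero. Write $\delta=(0,\delta',\delta'')$. Equation~\eqref{eq:homotopy} says that $\delta''$ vanishes on $V$. The third component of the identity $d\delta=-\delta d$ therefore gives
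\[
\delta'(v)=-\delta''(dv)\qquad(v\in V).
\]
Suppose that $\delta$ takes values in $F^n$. Then it takes $E\cdot M$ into $F^{n+1}$, so $\delta''(M)\subset F^{n+1}$, so $\delta'(V)\subset F^{n+1}$. Thus $\delta$ takes values in $F^{n+1}$. By induction, $\delta=0$.
\end{proof}

\begin{prop}\label{prop:retract}
Let $M=(\Qq^\fin(V),d)$ be a model and let $H=H(V,d_1)$. There are a minimal model $M_0=(\Qq^\fin(H),d_0)$ and maps
\[
M_0\xrightarrow{\ j\ }M\xrightarrow{\ p\ }M_0
\]
whose linear parts induce the identity of $H$. Moreover, $pj$ is an isomorphism and $jp$ is homotopic to the identity.
\end{prop}
\begin{proof}
Split $V=H\oplus W\oplus d_1W$, with $d_1$ zero on $H$ and injective on $W$. By Lemma~\ref{lem:inverse} we may take $H\oplus W\oplus dW$ as the space of generators of $M$.

Let $p\colon M\to\Qq^\fin(H)$ be the homomorphism which fixes $H$ and kills $W$ and $dW$. Define $d_0$ on $H$ to be $pd$, and extend it by Lemma~\ref{lem:basic}(d). The derivation $pd-d_0p$ vanishes on generators, so it is zero. As $p$ is a split surjection of graded algebras, $d_0^2=0$. The model $M_0$ is minimal because $dH\subset E\cdot M$.

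Apply Lemma~\ref{lem:deform} with $h(dw)=-w$ for $w\in W$, and with $h=0$ on $H\oplus W$. By~\eqref{eq:homotopy} we have $\pi(w)=w-w=0$, and hence $\pi(dw)=0$. For $v\in H$ we have $\pi(v)=v+\eta(dv)\in v+E\cdot M$.

Let $j\colon M_0\to M$ be the homomorphism which agrees with $\pi$ on $H$. Then $jp=\pi$, since the two agree on generators. As $p$ is a surjective chain map and $\pi$ is a chain map, $j$ is a chain map. The linear part of $pj$ is the identity, so $pj$ is an isomorphism by Lemma~\ref{lem:inverse}.
\end{proof}

We call $M_0$ a \emph{minimal retract} of $M$. Homotopic maps are chain homotopic, so $j$ and $p$ are quasi-isomorphisms.

\begin{cor}\label{cor:linear}
Let $\phi\colon M\to M'$ be a map of models whose linear part is a quasi-isomorphism. Then $\phi$ is a quasi-isomorphism, and any minimal retracts of $M$ and $M'$ are isomorphic.
\end{cor}
\begin{proof}
The map $p'\phi j\colon M_0\to M'_0$ is an isomorphism by Lemma~\ref{lem:inverse}.
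\end{proof}

So far, everything would also hold for the full completion. The next lemma is where the finitary condition matters.

\begin{lemma}\label{lem:bar}
Let $M=(\Qq^\fin(V),d)$ be a model.
\begin{enumerate}
\item If $\Qq=\Oo$, the projection $BM\to(V,d_1)$ is a quasi-isomorphism.
\item If $\Qq=\ass$ and $V$ lies in nonnegative degrees, the projection $BM\to s(V,d_1)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $BM=M\oplus\overline{\Cc}(M)$. Here $M$ is a subcomplex, and the component $\overline{\Cc}(M)\to M$ of the differential is, up to shift and sign, the structure map $E(M)\to M$. The kernel of the projection is $E\cdot M\oplus\overline{\Cc}(M)$. By Lemma~\ref{lem:basic}(e) it is the cone of an isomorphism, so it is acyclic.

(2) Forget the differential for the moment, and let $M_+=\kk\oplus M$. We show that $M$ is flat as a graded right $M_+$-module.

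Choose a homogeneous basis of $V$. For a word $w$, let $\partial_w$ be the operator on series which deletes the prefix $w$ from words that have it and kills all other words. We check that $\partial_w$ preserves $M_+$. It suffices to treat a letter $v$. Let $L$ be the space of nonconstant parts of the series $\partial_vm$ with $m\in M$. Since $M=V+MM$ and $\partial_v(mm')=(\partial_vm)m'$ for $m,m'\in M$, we have $L\subset M+LM$. So $L\subset M$ by Lemma~\ref{lem:basic}(a). By the same lemma, a degree zero element of $M_+$ with nonzero constant term is invertible in $M_+$, because the geometric series $z=\sum_{n\geq1}m^n$ satisfies $z=m+mz$.

Now let $J\subset M$ be a right ideal generated by nonzero homogeneous elements $a_1,\dots,a_n$. Choose a word $w$ of least length among those occurring in the $a_i$, and say it occurs in $a_1$. No element of $J$ contains a shorter word, so $\partial_w\colon J\to M_+$ is a map of right modules. The element $u=\partial_wa_1$ is invertible. Hence $J$ is the direct sum of the free module $a_1M_+$ and the right ideal generated by the $n-1$ elements $a_i-a_1u^{-1}\partial_wa_i$ with $i>1$. By induction $J$ is free. So $M$ is a filtered union of free modules, and is flat.

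It follows that $\operatorname{Tor}^{M_+}_n(\kk,\kk)$ is $M/MM=V$ for $n=1$ and is zero for $n>1$. Restore the differential, and filter $BM$ by the sum of the degrees of the entries. The filtration is finite in each total degree, since $M$ lies in nonnegative degrees. The associated graded complex computes these $\operatorname{Tor}$ groups. Thus $BM\to sV$ is a quasi-isomorphism on associated graded complexes, and so is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $A$ be iterative. By Lemma~\ref{lem:basic}(e), a linear map $C\to A$ extends uniquely to a homomorphism $\Omega^\fin C\to A$. By Lemma~\ref{lem:basic}(c), this commutes with differentials if it does so on $C$. Thus maps $\Omega^\fin C\to A$ correspond to maps $\Omega C\to A$, and so to maps $C\to BA$. This is the adjunction.

The unit $C\to B\Omega^\fin C$ is a section of the quasi-isomorphism of Lemma~\ref{lem:bar}(1), so it is a quasi-isomorphism. The functor $\Omega^\fin$ preserves quasi-isomorphisms by Corollary~\ref{cor:linear}. It reflects them because $B$ preserves them and the unit is one.

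To show that $BA$ is $\epsilon$-fibrant, let $D\subset D'$ be an injective quasi-isomorphism of coalgebras. Split $D'=D\oplus W\oplus d_1W$ as a complex, with $d_1$ injective on $W$. By Lemma~\ref{lem:inverse}, $D\oplus W\oplus dW$ is a space of generators of $\Omega^\fin D'$. The homomorphism $\Omega^\fin D'\to\Omega^\fin D$ which fixes $D$ and kills $W$ and $dW$ is a retraction. It commutes with the differentials on generators, hence everywhere. So every map $\Omega^\fin D\to A$ extends to $\Omega^\fin D'$. By adjunction, every map $D\to BA$ extends to $D'$.

Now let $g$ be a map of iterative algebras such that $Bg$ is a quasi-isomorphism. Then $Bg$ is a weak equivalence between fibrant objects of a left Bousfield localization, so it is a weak equivalence in the $\id$-structure. Thus $\Omega Bg$, and with it $g$, is a quasi-isomorphism. The triangle identity shows that this applies to the counit.

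(2) Let $m(C)$ be a minimal retract of $\Omega^\fin C$. By Corollary~\ref{cor:linear}, its isomorphism class depends only on the quasi-isomorphism class of $C$.

The map $p\colon\Omega^\fin C\to m(C)$ gives a map $C\to Bm(C)$. Its composite with the projection of Lemma~\ref{lem:bar} is the linear part of $p$. So $C\to Bm(C)$ is a quasi-isomorphism, and $m(C)$ is a minimal model of $C$.

Conversely, let $M$ be minimal and let $C\to BM$ be a quasi-isomorphism. By Lemma~\ref{lem:bar}, the linear part of the corresponding map $\Omega^\fin C\to M$ is a quasi-isomorphism. Hence $m(C)\cong M$ by Corollary~\ref{cor:linear}. This proves uniqueness. Taking $C=BM$ gives $m(BM)\cong M$, so $m$ and $B$ induce inverse bijections.

(3) The map $D\to BM_D$ is an $\epsilon$-fibrant replacement. By Theorem~\ref{thm:DH}, the morphisms in question are therefore the morphisms from $\Omega C$ to $M_D$ in the homotopy category of $\Oo$-algebras. Since $\Omega C$ is cofibrant and $M_D^I$ is a path object, these are the homotopy classes of maps $\Omega C\to M_D$. Both $M_D$ and $M_D^I$ are iterative, so we may replace $\Omega C$ by $\Omega^\fin C$. By Proposition~\ref{prop:retract}, precomposition with $p\colon\Omega^\fin C\to M_C$ is a bijection on homotopy classes.
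\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ass}]
For a coassociative coalgebra $C$, use the model $\ass^\fin(s^{-1}C)$, with the classical cobar differential, in place of $\Omega^\fin C$. By Lemma~\ref{lem:basic}(c,d), its maps to a model $M$ over $\ass$ correspond to coalgebra maps $C\to BM$. If $H(C)$ lies in positive degrees, then the minimal retract has generators in nonnegative degrees. The proof of Theorem~\ref{thm:main}(2) applies Lemma~\ref{lem:bar} only to minimal models. So it goes through with part (2) of that lemma in place of part (1).
\end{proof}

\begin{remark}
Theorem~\ref{thm:ass} has no direct analogue with Lie series in place of words. The substitution~\eqref{eq:subst} with $u=\sqrt q$ identifies the completions of all the Lie algebras $X_q$ for a given $r$, while Theorem~\ref{thm:example} separates the coalgebras $C_q$. The information which separates them survives in finitary series of $L_\infty$ trees and is lost on passing to the completed free Lie algebra.
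\end{remark}

\begin{thebibliography}{CPRW}
\bibitem[AC]{AC} M. Aubry and D. Chataur, \emph{Cooperads and coalgebras as closed model categories}, J. Pure Appl. Algebra 180 (2003).
\bibitem[Bo]{Bo} A. K. Bousfield, \emph{Homological localization towers for groups and $\Pi$-modules}, Mem. Amer. Math. Soc., no. 186 (1977).
\bibitem[CPRW]{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud, and F. Wierstra, \emph{Lie, associative and commutative quasi-isomorphism}, Acta Math. 233 (2024), 195--238.
\bibitem[Co]{Co} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.
\bibitem[DH]{DH} G. C. Drummond-Cole and J. Hirsh, \emph{Model structures for coalgebras}, arXiv:1411.5526.
\bibitem[FOS]{FOS} E. Dror Farjoun, K. Orr, and S. Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. 66 (1989).
\bibitem[GG]{GG} E. Getzler and P. Goerss, \emph{A model category structure for differential graded coalgebras}, preprint, 1999.
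\bibitem[HZ]{HZ} J. E. Harper and Y. Zhang, \emph{Topological Quillen localization of structured ring spectra}, arXiv:1811.06535.
\bibitem[He]{He} G. Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.
\bibitem[Hi]{Hi} V. Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001).
\bibitem[IM]{IM} S. O. Ivanov and R. Mikhailov, \emph{A finite $\mathbb{Q}$-bad space}, Geom. Topol. 23 (2019).
\bibitem[Ka]{Ka} T. Kadeishvili, \emph{On the homology theory of fibre spaces}, Russian Math. Surveys 35 (1980).
\bibitem[LH]{LH} K. Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.
\bibitem[LL]{LL} B. Le Grignou and D. Lejay, \emph{Homotopy theory of linear cogebras}, arXiv:1803.01376.
\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.
\bibitem[Mi]{Mi} S. Milius, \emph{Completely iterative algebras and completely iterative monads}, Inform. and Comput. 196 (2005).
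\bibitem[PRY1]{PRY1} D. Petersen, V. Roca i Lucio, and S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.
\bibitem[PRY2]{PRY2} D. Petersen, V. Roca i Lucio, and S. Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.
\bibitem[Qu]{Qu} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).
\bibitem[Va]{Va} B. Vallette, \emph{Homotopy theory of homotopy algebras}, arXiv:1411.5533.
\end{thebibliography}
\end{document}
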